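# A short proof that the $\mathbb Z_2$-index of a fermion chain cannot change unless the gap closes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourne and Schulz-Baldes attached an index $j=\pm1$ to gapped ground states of interacting fermion chains and stated that it cannot change unless the gap closes. We give an elementary proof that the index exists and is weak-$*$ locally constant on uniformly gapped states. The proof consists of a finite-dimensional maximisation, a weak limit and the variational principle. It assumes no area law or split property, and uses no Lieb–Robinson bound, quasi-adiabatic evolution or type theory of von Neumann algebras. The original statement is false as printed. We prove a corrected statement and show by examples why each correction is needed.

## 1. Setting and results

### Setting

Let $\mathcal A$ be the CAR algebra over $\mathbb Z$ with $q$ modes per site, and put $d=2^q$. It is generated by anticommuting self-adjoint unitaries $c_k$ (Majorana operators), $2q$ at each site. For finite $X$, the subalgebra $\mathcal A_X$ is a full matrix algebra of size $d^{|X|}$. We write $\rho^\omega_X$ for the density matrix of a state $\omega$ on $\mathcal A_X$.

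The parity automorphism $\Theta$ changes the sign of every $c_k$. The automorphism $\alpha$, called $\gamma_-$ in [BS], changes the sign of those at sites $x\le0$. Elements and states are *even* if they are $\Theta$-invariant. An even element commutes with every element of disjoint support.

An *interaction* $H=(h_x)_{x\in\mathbb Z}$ of range $r\ge1$ and bound $J$ consists of even self-adjoint terms $h_x\in\mathcal A_{[x-r,x+r]}$ with $\|h_x\|\le J$. For local $a$ put $[H,a]=\sum_x[h_x,a]$. Consider the inequality

$$
\omega(a^*[H,a])\ \ge\ \gamma\big(\omega(a^*a)-|\omega(a)|^2\big)\qquad\text{for all local }a. \tag{1}
$$

The state $\omega$ is a *ground state* if (1) holds with $\gamma=0$. The largest admissible $\gamma$ is denoted $\operatorname{gap}(\omega,H)$, and $\omega$ is *gapped* if this is positive.

Let $(\mathcal H,\pi,\Omega)$ be the GNS triple of a ground state; we usually omit $\pi$. We use the following textbook facts ([BR, 5.3.19, 5.4.2, 6.2.4]; see [AM] for even fermion interactions).

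* The dynamics generated by $H$ is implemented by unitaries $e^{itK}\in\pi(\mathcal A)''$ with $K\ge0$. For local $a$ one has $Ka\Omega=[H,a]\Omega$, and these vectors $a\Omega$ form a core for $K$.
* If a local even self-adjoint term $W$ is added to $H$, the new dynamics is implemented by $e^{it(K+W)}$.

Thus (1) says that $K\ge\gamma(1-|\Omega\rangle\langle\Omega|)$. If $\gamma>0$, then $\pi(\mathcal A)''$ contains the projection onto the cyclic vector $\Omega$, so $\omega$ is pure.

Let $\omega$ be pure and even, and let $\Gamma$ be the self-adjoint unitary implementing $\Theta$ with $\Gamma\Omega=\Omega$. Suppose that a unitary $V$ on $\mathcal H$ implements $\alpha$. By irreducibility $V$ is unique up to a phase. Since $\Gamma V\Gamma$ also implements $\alpha$,

$$
\Gamma V\Gamma=j(\omega)V,\qquad j(\omega)\in\{1,-1\}.
$$

This is the index of [BS].

### Results

Let $\mathcal G(r,J,\gamma)$ be the set of even states that satisfy (1) for *some* interaction of range $r$ and bound $J$.

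**Theorem 1.** *For every $\gamma>0$, the index $j$ is defined on all of $\mathcal G(r,J,\gamma)$ and is locally constant there in the weak-$*$ topology.*

**Theorem 2.** *Let $(\omega_s)_{s\in[0,1]}$ be even states such that $\omega_0,\omega_1$ are gapped ground states and $j(\omega_0)\ne j(\omega_1)$.*

*(a) If $s\mapsto\omega_s$ is weak-$*$ continuous, there is a point $s_0\in[0,1]$ no neighbourhood of which is mapped into a single set $\mathcal G(r,J,\gamma)$ with $\gamma>0$. If the path is norm continuous, some $\omega_s$ with $0<s<1$ is not a gapped ground state of any interaction.*

*(b) Suppose that the path is weak-$*$ continuous and that $\omega_s$ is a ground state of $H_s$, with range and bound independent of $s$. Then $\operatorname{gap}(\omega_s,H_s)$ has infimum $0$ on every neighbourhood of $s_0$.*

*(c) Suppose instead that the $H_s$ have a common range and bound, that each term $h_x(s)$ is continuous in $s$, and that $\omega_s$ is the unique ground state of $H_s$. Then for every $\gamma>0$ there is an $s$ with $\operatorname{spec}(K_s)\cap(0,\gamma)\ne\emptyset$.*

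Part (b) needs no regularity of $s\mapsto H_s$, no translation invariance and no uniqueness of ground states.

Theorem 2 is the main theorem of [BS], Theorem 6.20 there, with three corrections:

1. The states must vary continuously. The definition of a path in [BS] does not enforce this.
2. A degenerate zero eigenvalue counts as a closed gap. This is the convention of [M1], on which [BS] relies.
3. For weak-$*$ paths, the gap may tend to zero near $s_0$ without vanishing at any point.

Section 5 shows that none of these corrections can be omitted.

### Previous work

The argument in [BS] rests on Matsui's theorem that gapped ground states have the split property [M1, M2]. That theorem in turn rests on Hastings' area law [H]; see [AKLV] for a sharper area law.

Bourne and Ogata [BO] proved invariance of the index along smooth paths of interactions with unique gapped ground states. This route needs the split property, graded type I algebras, and the quasi-adiabatic automorphism [MO, BTW] together with its factorisation across a cut [Og].

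More elementary results need further hypotheses. Quasi-free states are treated in [BS, ARS]. Tasaki [T1, T2] studies a twist index that is invariant along continuous paths but requires a $U(1)$ symmetry. Mazhar and Shapiro [MS] assume that $V$ exists, and prove invariance along norm-continuous paths and suitable paths of automorphisms. They also observe that $j$ is not weak-$*$ continuous in general.

### What is new

To my knowledge, the weak-$*$ continuity in Theorem 1 is new. The proof has three steps.

1. **Every interval has a large eigenvalue (Section 2).** The optimisation over nested positive filters and its quadratic energy estimate are taken from OpenAI's work on the two-dimensional area law [OAI, §3]. There they are combined with a concentration bound and an entropy comparison. We reprove what we need, for fermions in infinite volume. We choose exponents summing to one, so that Hölder's inequality alone finishes the argument.
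2. **$V$ exists (Section 3).** On two copies of the chain, $\alpha$ has a square root, a signed swap. The expectation of this swap on an interval is $\operatorname{Tr}\rho^2$, so a weak limit produces $V$. The swap formula for the purity is standard, and the link between flips and split inclusions goes back to [DL].
3. **A strict local inequality determines $j$ (Section 4).** Reading $j$ as a ground-state parity after twisting one bond is Kitaev's idea [K]. The variational principle turns it into an open condition, which replaces the whole quasi-adiabatic argument.

### Reduction to nearest neighbours

Group the sites into blocks of length $2r$, with a block boundary between $0$ and $1$. This replaces $d$ by $d^{2r}$ and $J$ by $2rJ$, and changes neither (1) nor $\alpha$. In proving Theorem 1 we may therefore assume

$$
h_x\in\mathcal A_{\{x,x+1\}},\qquad \|h_x\|\le J .
$$

## 2. Every interval has a large eigenvalue

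**Lemma 3** (cf. [OAI, §3.1]). *Let $\psi$ be a state and $Y$ a finite set. Let $\sigma\in\mathcal A_Y$ be even and positive definite, with $\sigma\ge\rho^\psi_Y$ and $\operatorname{Tr}\sigma\le2$. Then for every $x$ and $0\le t\le\frac12$,*

$$
\big|\operatorname{Re}\psi(\sigma^th_x\sigma^{-t})-\psi(h_x)\big|\le16\,d^2J\,t^2 .
$$

*Proof.* The entire function $f(z)=\psi(\sigma^zh_x\sigma^{-z})$ satisfies $f(-\bar z)=\overline{f(z)}$.

Expand $h_x$ in the $d^4$ Majorana monomials on its two sites. They are orthonormal for the normalised trace, so the absolute values of the coefficients sum to at most $d^2J$. Each monomial is a product $ba$ of unitaries, where $a\in\mathcal A_Y$ and $b$ is supported outside $Y$. In particular $b$ commutes with $\sigma$.

Let $u=\operatorname{Re}z\in[0,\frac12]$, and use an eigenbasis of $\sigma$ with eigenvalues $s_k$. By Cauchy–Schwarz and $\rho^\psi_Y\le\sigma$,

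$$
|\psi(b\,\sigma^za\sigma^{-z})|^2\le\|\sigma^za\sigma^{1/2-z}\|_2^2=\sum_{k,l}s_k^{2u}s_l^{1-2u}|a_{kl}|^2\le\operatorname{Tr}\sigma\le2 .
$$

Here we used $s_k^{2u}s_l^{1-2u}\le2us_k+(1-2u)s_l$ and the unitarity of $a$. With the symmetry of $f$, this gives $|f(z)|\le2d^2J$ for $|z|\le\frac12$.

The function $g(z)=f(z)+f(-z)-2f(0)$ is bounded by $8d^2J$ on that disc and vanishes to second order at $0$. The maximum principle gives $|g(z)|\le32d^2J|z|^2$. Finally, $g(t)=2(\operatorname{Re}f(t)-f(0))$. ∎

**Proposition 4.** *Let $\omega$ be an even state satisfying (1) with $\gamma>0$. Fix an integer $m\ge\max\{2,\,64d^2J/\gamma\}$. Then $\|\rho^\omega_X\|\ge d^{-4m}$ for every finite interval $X$.*

*Proof.* Put $\lambda=\|\rho_X^\omega\|$. Since $\lambda\ge d^{-|X|}$, we may assume $|X|>2m$. Define intervals $X_1\subset\dots\subset X_m=X$, where $X_{i-1}$ is $X_i$ with its two endpoints removed. Put $D=d^{2(m-1)}$.

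A *filter* is a tuple $L=(L_1,\dots,L_m)$ of even positive semidefinite elements $L_i\in\mathcal A_{X_i}$ with $\operatorname{Tr}_{X_i}L_i^m=1$. Filters form a compact set, in which the invertible ones are dense. Write

$$
F=L_m\cdots L_1,\qquad N(L)=\omega(F^*F).
$$

**Step 1: two bounds that do not involve $H$.** As an element of $\mathcal A_X$, the operator $L_i$ has Schatten $m$-norm $d^{2(m-i)/m}$. Hölder's inequality gives $\|F\|_1\le d^{m-1}$. Hence every filter satisfies

$$
|\omega(F)|^2\le D\lambda^2. \tag{2}
$$

On the other hand,

$$
\max_LN(L)\ge\lambda/D. \tag{3}
$$

To see this, take a unit eigenvector $\xi$ of $\rho_X^\omega$ with eigenvalue $\lambda$ and definite parity. The $D$ projections that prescribe all occupation numbers in $X\setminus X_1$ sum to $1$. So one of them, $p$, has $\|p\xi\|^2\ge1/D$. The rank-one projection $e$ onto $p\xi$ is even, and $\omega(e)\ge\lambda\langle\xi,e\xi\rangle\ge\lambda/D$.

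Let $p_i$ be the factor of $p$ on $X\setminus X_i$. The map $a\mapsto ap_i$ is an isomorphism of $\mathcal A_{X_i}$ onto $p_i\mathcal A_Xp_i$. Therefore $e=L_ip_i$ for an even rank-one projection $L_i\in\mathcal A_{X_i}$. These form a filter with $L_m=e$ and $eL_i=e$. Thus $F=e$, which proves (3).

**Step 2: an optimal filter.** Fix $0<\varepsilon\le d^{-|X|}$ and choose a filter that maximises

$$
N(L)\prod_{i=1}^m(\det L_i)^{2\varepsilon}, \tag{4}
$$

with determinants taken in $\mathcal A_{X_i}$. The maximum is positive, so every $L_i$ is invertible. Define the even state $\psi(a)=\omega(F^*aF)/N(L)$, and put $\sigma_i=\rho^\psi_{X_i}+\varepsilon1$. Note that $\operatorname{Tr}\sigma_i\le2$. We claim that

$$
\sigma_i=\mu_iL_i^m\quad\text{for some }\mu_i>0\qquad(1\le i\le m). \tag{5}
$$

We use downward induction on $i$. Put $G_i=L_m\cdots L_{i+1}$, with $G_m=1$ and $X_{m+1}=\mathbb Z$. Suppose (5) holds for all indices $k>i$. Then each such $L_k$ commutes with $\rho^\psi_{X_k}$, so conjugation by $L_k$ preserves $\psi$ on $\mathcal A_{X_k}$. Removing the conjugations one at a time, outermost first, gives

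$$
\psi(G_iaG_i^{-1})=\psi(a)\qquad(a\in\mathcal A_{X_{i+1}}). \tag{6}
$$

Replace $L_i$ by $L_i+tB$, where $B\in\mathcal A_{X_i}$ is even and self-adjoint. Then $F$ becomes $(1+tG_iBL_i^{-1}G_i^{-1})F$. By (6), the logarithmic derivative of (4) at $t=0$ is

$$
2\operatorname{Re}\psi(BL_i^{-1})+2\varepsilon\operatorname{Tr}(BL_i^{-1})=\operatorname{Tr}\big(B(L_i^{-1}\sigma_i+\sigma_iL_i^{-1})\big).
$$

The derivative of the constraint is $m\operatorname{Tr}(BL_i^{m-1})$. Lagrange's rule, in the real space of even self-adjoint elements, gives

$$
L_i^{-1}\sigma_i+\sigma_iL_i^{-1}=2\mu_iL_i^{m-1}.
$$

Comparing entries in an eigenbasis of $L_i$ yields (5). This completes the induction, and (6) now holds for all $0\le i\le m$.

**Step 3: the optimal filter has low energy.** We have

$$
\frac{\omega(F^*[H,F])}{N(L)}=\sum_x\psi\big(h_x-Fh_xF^{-1}\big). \tag{7}
$$

A bond $\{x,x+1\}$ disjoint from $X$ contributes zero. So does a bond inside $X_1$, by (6) with $i=0$.

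Each of the remaining $2m$ bonds crosses the boundary of exactly one $X_i$. It is disjoint from the smaller intervals and contained in $X_{i+1}$. For such a bond, (6) and (5) give

$$
\psi(Fh_xF^{-1})=\psi(L_ih_xL_i^{-1})=\psi(\sigma_i^{1/m}h_x\sigma_i^{-1/m}).
$$

The left side of (7) is real. By Lemma 3 it is at most $2m\cdot16d^2J/m^2\le\gamma/2$. Now (1) with $a=F$, followed by (2), gives

$$
N(L)\le2|\omega(F)|^2\le2D\lambda^2 .
$$

Since $\det L_i\le1$, the maximum of (4) is at most $2D\lambda^2$. Letting $\varepsilon\to0$ shows that $N\le2D\lambda^2$ on every invertible filter, and hence on every filter. By (3),

$$
\lambda\ge\frac1{2D^2}\ge d^{-4m}.\qquad∎
$$

## 3. The index exists

**Proposition 5.** *Let $\omega$ be a pure even state with $\inf_n\operatorname{Tr}\big((\rho^\omega_{[-n,0]})^2\big)>0$. Then $\alpha$ is implemented by a unitary on $\mathcal H$.*

*Proof.* On $\mathcal H\otimes\mathcal H$ put

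$$
u_k=c_k\otimes1,\qquad v_k=\Gamma\otimes c_k .
$$

These are mutually anticommuting self-adjoint unitaries. They act irreducibly: the von Neumann algebra they generate contains $B(\mathcal H)\otimes1$, hence $\Gamma\otimes1$, and hence every $1\otimes c_k$.

Let $S$ be the set of labels $k$ at the sites of $[-n,0]$, and put

$$
R_n=\prod_{k\in S}\frac{1+v_ku_k}{\sqrt2}.
$$

The factors are commuting unitaries. For $k\notin S$, the operator $R_n$ commutes with $u_k$ and $v_k$. For $k\in S$,

$$
R_nu_k=v_kR_n,\qquad R_nv_k=-u_kR_n. \tag{8}
$$

For $I\subset S$, let $c_I,u_I,v_I$ denote the ordered products. Then

$$
\prod_{k\in I}v_ku_k=v_I^*u_I=\Gamma^{|I|}c_I\otimes c_I^*.
$$

The elements $2^{-|S|/4}c_I$ form a Hilbert–Schmidt orthonormal basis of $\mathcal A_{[-n,0]}$. Parseval's identity therefore gives

$$
\langle\Omega\otimes\Omega,R_n(\Omega\otimes\Omega)\rangle=2^{-|S|/2}\sum_{I\subset S}|\omega(c_I)|^2=\operatorname{Tr}\big((\rho^\omega_{[-n,0]})^2\big).
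$$

So $(R_n)$ has a nonzero limit point $R$ in the weak operator topology. It satisfies (8) at all sites $x\le0$ and commutes with the generators at sites $x>0$.

These relations and their adjoints show that $R^*R$ commutes with every $u_k$ and $v_k$. It is therefore a nonzero scalar, and in particular $R^2\ne0$. Applying the relations twice gives

$$
R^2(a\otimes1)=(\alpha(a)\otimes1)R^2\qquad(a\in\mathcal A).
$$

Write $R^2$ as a matrix over $B(\mathcal H)$, using an orthonormal basis of the second factor. Any nonzero entry $V$ satisfies $Va=\alpha(a)V$. By irreducibility $V^*V$ and $VV^*$ are scalars, so a multiple of $V$ is unitary. ∎

Since $\operatorname{Tr}\rho^2\ge\|\rho\|^2$, Propositions 4 and 5 show that $j(\omega)$ is defined for every even gapped ground state.

## 4. The index is locally constant

All terms of $H$ are even, so $\alpha$ changes only $h_0$. Put $W=\alpha(h_0)-h_0$.

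**Proposition 6.** *Let $\omega$ be an even state satisfying (1) with $\gamma>0$, and let $\eta\in\{1,-1\}$. Then $j(\omega)=\eta$ if and only if some local $a$ with $\Theta(a)=\eta a$ satisfies*

$$
\omega\big(a^*[H,a]+a^*Wa\big)<\gamma\,\omega(a^*a). \tag{9}
$$

*Proof.* Since $V^2$ is a scalar, we may choose the phase of $V$ so that $V=V^*$. Both $VKV$ and $K+W$ generate unitary groups implementing the dynamics of $\alpha(H)=H+W$. By irreducibility, $VKV=K+W+\kappa$ for a real constant $\kappa$. Conjugating again by $V$ and using $\alpha(W)=-W$ gives $K=K+2\kappa$. Hence

$$
K+W=VKV\ \ge\ \gamma\big(1-|V\Omega\rangle\langle V\Omega|\big). \tag{10}
$$

The vector $V\Omega$ lies in the kernel of $K+W$ and has parity $j(\omega)$. The left side of (9) equals $\langle a\Omega,(K+W)a\Omega\rangle$.

If $a$ has parity $-j(\omega)$, then $a\Omega\perp V\Omega$, and (10) excludes (9).

Conversely, local vectors form a core for $K+W$, so there are local $a_n$ with $a_n\Omega\to V\Omega$ in its graph norm. Since $\Gamma$ commutes with $K+W$, we may replace $a_n$ by its part of parity $j(\omega)$. The left side of (9) then tends to $0$ and the right side to $\gamma$. So (9) holds for large $n$. ∎

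**Proof of Theorem 1.** Existence of $j$ was proved in Section 3. The state space is weak-$*$ metrisable. So if $j$ is not locally constant, there are states $\omega_n\to\omega$ in $\mathcal G(r,J,\gamma)$ with $j(\omega_n)\ne j(\omega)$ for all $n$.

Choose interactions $H^{(n)}$, with the common range and bound, for which $\omega_n$ satisfies (1). Along a diagonal subsequence, every term $h^{(n)}_x$ converges to some $h_x$. For fixed $a$, inequality (1) involves only finitely many terms. It therefore passes to the limit and holds for $(\omega,H)$.

By Proposition 6, some local $a$ of parity $j(\omega)$ satisfies (9) for $(\omega,H)$. This inequality is strict and involves only finitely many terms. It thus holds for $(\omega_n,H^{(n)})$ when $n$ is large. Proposition 6 now gives $j(\omega_n)=j(\omega)$, a contradiction. ∎

**Proof of Theorem 2.** (a) If there were no such $s_0$, Theorem 1 would make $s\mapsto j(\omega_s)$ defined and locally constant on $[0,1]$, and hence constant.

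For the second assertion, suppose that every $\omega_s$ is gapped, and hence pure. Pure states at norm distance less than $2$ have equivalent GNS representations. The index depends only on the representation, because the representation determines $\Gamma$ up to sign. So again $j(\omega_s)$ would be constant.

(b) This follows immediately from (a).

(c) If $s_n\to s$, every weak-$*$ limit point of $(\omega_{s_n})$ satisfies (1) for $H_s$ with $\gamma=0$, and so equals $\omega_s$. The path is therefore weak-$*$ continuous, and (b) applies.

Ground states form a face of the state space [BR, §5.3.3], so a unique ground state is pure. Every unit vector in $\ker K_s$ defines a ground state. Uniqueness and irreducibility thus force $\ker K_s=\mathbb C\Omega_s$. Hence $\operatorname{gap}(\omega_s,H_s)<\gamma$ implies that $K_s$ has spectrum in $(0,\gamma)$. ∎

## 5. Why the printed statement must be corrected

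This section is not used in the proofs above.

In [BS, Definition 6.17], a path of ground states is only required to make $\|\pi_{\omega_s}(a)\|$ and $\|(z-K_s)^{-1}\|$, for $z\notin\mathbb R$, continuous outside a finite set of parameters. The first condition is automatic, because $\mathcal A$ is simple. The second depends only on the spectrum of $K_s$ as a set.

Take one mode per site, with $c_{2x-1},c_{2x}$ at site $x$, and consider the projections $P_k=\frac12(1+ic_kc_{k+1})$. Let $\omega^+$ be the Fock state in which all $P_{2x-1}$ vanish, and $\omega^-$ the Fock state in which all $P_{2x}$ vanish. Then

$$
\omega^+\circ\alpha=\omega^+,\qquad \omega^-\circ\alpha=\omega^-(c_1\,\cdot\,c_1).
$$

So $V\Omega$ is proportional to $\Omega$ in the first case and to $c_1\Omega$ in the second. Hence $j(\omega^\pm)=\pm1$.

**Example A: corrections 1 and 2.** Add a second mode at each site, with occupation number $n_x$. After relabelling sites, this is again a chain with one mode per site. Let

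$$
H=\sum_x\Big((n_x-n_{x+1})^2+(1-n_x)P_{2x-1}+n_xn_{x+1}P_{2x}\Big).
$$

This is a sum of commuting projections. All of them vanish in two states:

* $\varphi_0$, which is $\omega^+$ with all $n_x=0$;
* $\varphi_1$, which is $\omega^-$ with all $n_x=1$.

In each of the two GNS spaces, $K$ has spectrum $\{0,1,2,\dots\}$ and a one-dimensional kernel. As above, $j(\varphi_0)=1$ and $j(\varphi_1)=-1$.

Keep $H$ fixed. The path that jumps from $\varphi_0$ to $\varphi_1$ at $s=\frac12$ satisfies the definition in [BS] and has gap $1$ throughout. It refutes both assertions of the printed theorem. Continuity of the states is therefore needed.

The path $(1-s)\varphi_0+s\varphi_1$ is even norm continuous. For $0<s<1$ its GNS Hamiltonian is the direct sum of the two above, so its spectrum never meets $(0,1)$. Degeneracy of the kernel must therefore count as a closed gap.

**Example B: correction 3.** Let $H=\sum_kt_kP_k$ with bounded real $t_k$. Its one-particle operator on $\ell^2(\mathbb Z)$ is proportional to

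$$
(Ty)_k=i(t_ky_{k+1}-t_{k-1}y_{k-1}).
$$

If $T$ is invertible, then $H$ has a unique ground state, a Fock state [EK, Proposition 6.37]. By second quantisation, its gap is proportional to $\|T^{-1}\|^{-1}$.

Let $t^+$ equal $1$ for odd $k$ and $\frac12$ for even $k$, and let $t^-$ be the opposite pattern. In both cases $T$ is a unitary plus an operator of norm $\frac12$. Decreasing the weak couplings to zero keeps a uniform gap. By Theorem 2(c), the two ground states have indices $+1$ and $-1$.

Suppose that $t_k\in[\frac12,1]$ and that $t$ differs from $t^+$ in finitely many entries. Then $T$ is a finite-rank perturbation of an invertible operator, so it is invertible unless it has a kernel. The equation $Ty=0$ reads $t_ky_{k+1}=t_{k-1}y_{k-1}$. On a parity class of indices where $y\ne0$, the ratio $y_{k+1}/y_{k-1}$ is eventually the same constant at both ends of the chain. Such a $y$ is not in $\ell^2$, so $T$ is invertible.

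Now change the entries of $t^+$ to those of $t^-$ continuously and one at a time, in the order $k=0,1,-1,2,\dots$, as $s\uparrow\frac12$. Keep $t=t^-$ for $s\ge\frac12$.

Every term is continuous in $s$, and every $H_s$ has a unique gapped ground state. These states form a weak-$*$ continuous path, as in the proof of Theorem 2(c). Away from $s=\frac12$, the operator $T$ is invertible and norm continuous, so the definition in [BS] is also satisfied.

The index changes along this path, although no single state on it is gapless. For weak-$*$ paths, the first assertion of the printed theorem must therefore be replaced by the neighbourhood form in Theorem 2(a).
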